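\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\ee{{\mathbf e}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Nondegenerate $p$-adic exponential sums]{A short proof of the
Igusa and Denef--Sperber bounds for nondegenerate $p$-adic
exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of [Cluckers, R.,
\textit{Igusa and Denef-Sperber conjectures on nondegenerate $p$-adic
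exponential sums}, Duke Math.~J., {\bf 141} (2008) 205--216], which
bounds the exponential sums modulo $p^m$ of a nondegenerate form
uniformly in $p$ and $m$. Apart from textbook facts, the proof uses
only Deligne's estimate for polynomials with nonsingular leading
form.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in\ZZ[x_1,\ldots,x_n]$, a prime $p$ and an integer $m>0$, put
$$
S_f(p^m):=\frac1{p^{mn}}\sum_{x\in(\ZZ/p^m\ZZ)^n}
\ee\Big(\frac{f(x)}{p^m}\Big),\qquad \ee(t):=\exp(2\pi\sqrt{-1}\,t).
$$
Igusa \cite{Igusa} conjectured bounds for these sums, for homogeneous
$f$, with a constant independent of $p$. For nondegenerate $f$, Denef
and Sperber \cite{DS} conjectured a sharper version in terms of the
Newton polyhedron, and Cluckers \cite{Duke} proved it.

We give a simpler proof of Cluckers' theorem. As in the earlier work,
the sum modulo $p^m$ is reduced to sums $S_g(p)$ over the finite
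field, where $g$ consists of some of the terms of $f$. The problem is
to match the cancellation in $S_g(p)$ with the Newton polyhedron of
$f$. We do this by constructing one point $u$, with coordinates
involving $\sqrt p$, at which all $x_j\,\partial g/\partial x_j$
vanish modulo $p$, and such that $|S_g(p)|$ is at most a constant
times the $p$-adic absolute value of $u_1\cdots u_n$. The
construction is linear algebra and works for every form $g$ of degree
at least $2$, degenerate or not. Evaluating the derivatives of $f$ at
a rescaling of $u$ then leaves only a product of geometric series to
sum.

\subsection*{Notation}

We follow \cite{Duke}. Let $f=\sum_{i\in\NN^n}a_ix^i$ be a
nonconstant polynomial over $\ZZ$ without constant term, where
$\NN=\{0,1,\ldots\}$, and let $\Supp(f)=\{i\mid a_i\neq0\}$. The
\emph{Newton polyhedron} $\Delta_0(f)$ is the convex hull of
$\Supp(f)+\RR_+^n$, with $\RR_+=[0,\infty)$. For $k\in\RR^n_+$ write
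\begin{gather*}
\nu(k)=k_1+\cdots+k_n,\qquad N(k)=\min_{i\in\Delta_0(f)}k\cdot i,\\
F(k)=\{i\in\Delta_0(f)\mid k\cdot i=N(k)\}.
\end{gather*}
The sets $F(k)$ are the \emph{faces} of $\Delta_0(f)$; they include
$F(0)=\Delta_0(f)$. For a face $\tau$ let
$f_\tau=\sum_{i\in\tau\cap\NN^n}a_ix^i$. We say that $f$ is
\emph{nondegenerate} if no $f_\tau$ has a critical point in
$(\CC^\times)^n$. Let $(1/\sigma,\ldots,1/\sigma)$ be the point where
the diagonal meets the boundary of $\Delta_0(f)$, let $F_0$ be the
smallest face containing this point, and let $\kappa\geq1$ be the
codimension of $F_0$ in $\RR^n$.

Put $D_j=x_j\,\partial/\partial x_j$. Given $p$, let $\cO$ be the
valuation ring of $\overline{\QQ}_p$, with $\ord p=1$, and fix
$\sqrt p\in\cO$. We apply $\ord$ to vectors coordinatewise, and write
$p^ku=(p^{k_1}u_1,\ldots,p^{k_n}u_n)$ for $k\in\frac12\NN^n$. A
statement holds \emph{for big $p$} if it holds for all $p$ beyond a
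bound that depends only on the polynomial under consideration.

\section{The main results}

\begin{theorem}[Cluckers \cite{Duke}, Theorem 2.1]\label{main}
Let $f$ be homogeneous and nondegenerate. There are $M>0$, depending
on $f$, and $c>0$, depending only on $\Delta_0(f)$, such that
$$
|S_f(p^m)|\leq c\,p^{-\sigma m}m^{\kappa-1}
$$
for every prime $p>M$ and every integer $m>0$.
\end{theorem}

A compactness argument handles the remaining primes, without
resolution of singularities. As $\kappa\leq n$, the following
statement contains Corollary 2.2 of \cite{Duke}, the nondegenerate
case of Igusa's conjecture.

\begin{cor}\label{allp}
If $c$ is allowed to depend on $f$, then the bound of Theorem
\ref{main} holds for every prime $p$ and every $m>0$.
\end{cor}

The case of Theorem \ref{main} in which $F_0$ has no vertex in
$\{0,1\}^n$ is due to Denef and Sperber \cite{DS}. Cluckers
\cite{TAMS} extended the theorem to quasi-homogeneous $f$, and
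Castryck and Nguyen \cite{CN} extended it, for $m\geq2$, to all
nondegenerate $f$. Both extensions build on \cite{Duke}, and
\cite{CN} also simplifies one of its steps. We compare these
arguments with ours in Section \ref{comp}. The bounds for arbitrary
polynomials in \cite{CMN} and \cite[Theorem B]{Ng} do not give
Theorem \ref{main}: the first has the log canonical threshold, which
is at most $1$, in place of $\sigma$, and the second loses a power of
$p$.

\section{Reduction of $S_f(p^m)$ to complete sums modulo $p$}

The first lemma is the usual reading of nondegeneracy in terms of
valuations. It is the only step in the proof of Theorem \ref{main}
that uses this hypothesis directly.

\begin{lem}\label{val}
Let $f$ be nondegenerate. For big $p$, every $x\in\cO^n$ with
$\ord x\in\frac12\NN^n$ satisfies
$$
\min_j\ \ord D_jf(x)=N(\ord x).
$$
\end{lem}

\begin{proof}
By the Nullstellensatz there are integers $b,s>0$ such that, for each
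of the finitely many faces $\tau$,
\begin{equation}\label{null}
b\,(x_1\cdots x_n)^s\in(D_1f_\tau,\ldots,D_nf_\tau)\subset\ZZ[x].
\end{equation}
Let $p\nmid b$, and write $x=p^ku$ with $u\in(\cO^\times)^n$. Then
$$
p^{-N(k)}D_jf(x)\equiv D_jf_{F(k)}(u)\pmod{\sqrt p},
$$
and by (\ref{null}) the right side is a unit for some $j$.
\end{proof}

Partition $(\ZZ/p^m\ZZ)^n$ into the sets
$$
T_k=\{x\mid \min(\ord x_j,m)=k_j\text{ for all }j\},
\qquad k\in\{0,\ldots,m\}^n.
$$
The next lemma is the stationary phase step of
\cite[Proposition (2.1)]{DS}. Theorem \ref{main} needs only the case
$\delta=0$.

\begin{lem}\label{van}
Let $p$ be a prime and let $\delta\in\NN$ be such that
\begin{equation}\label{loss}
\min_j\ \ord D_jf(x)\leq N(\ord x)+\delta
\quad\text{for all }x\in(\ZZ\setminus\{0\})^n.
\end{equation}
If $N(k)\leq m-2\delta-2$, then $\sum_{x\in T_k}\ee(f(x)/p^m)=0$.
\end{lem}

\begin{proof}
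Put $h=\lceil(m-N(k))/2\rceil$. Then $h\geq1$ and
$$
N(k)+h+\delta<m\leq N(k)+2h.
$$
For each $v\in(\ZZ/p^m\ZZ)^n$, the map
$x\mapsto x'=(x_j(1+p^hv_j))_j$ permutes $T_k$. Represent $x\in T_k$
by a point of $\{1,\ldots,p^m\}^n$, so that $\ord x=k$. Every
monomial of $f$ is divisible by $p^{N(k)}$ at $x$, whence
$$
f(x')\equiv f(x)+\sum_jv_j\,p^hD_jf(x)\pmod{p^m}.
$$
By (\ref{loss}), some $p^hD_jf(x)$ is nonzero modulo $p^m$. So for
each $x$ the average of $\ee(f(x')/p^m)$ over $v$ is zero.
\end{proof}

Let
$$
\Lambda_m=\{k\in\{0,\ldots,m\}^n\mid N(k)\geq m-1\}.
$$
For $k\in\Lambda_m$ let $g_{k,m}$ be the sum, possibly zero, of the
terms $a_ix^i$ of $f$ with $k\cdot i=m-1$. Thus
\begin{equation}\label{scale}
f(p^kx)\equiv p^{m-1}g_{k,m}(x)\pmod{p^m\ZZ[x]}.
\end{equation}

\begin{prop}\label{red}
Let $f$ be nondegenerate. For big $p$ and all $m>0$,
$$
|S_f(p^m)|\leq2^n\sum_{k\in\Lambda_m}p^{-\nu(k)}\,|S_{g_{k,m}}(p)|.
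$$
\end{prop}

\begin{proof}
By Lemmas \ref{val} and \ref{van}, only the $T_k$ with
$k\in\Lambda_m$ contribute to $S_f(p^m)$. Let $B_k$ be the image of
the homomorphism $x\mapsto p^kx$ of $(\ZZ/p^m\ZZ)^n$. By inclusion
and exclusion, the indicator function of $T_k$ is a signed sum of
those of the $B_l$ with $l\in\{0,\ldots,m\}^n$ and $l-k\in\{0,1\}^n$.
If $k\in\Lambda_m$, then each such $l$ lies in $\Lambda_m$, and a
given $l$ occurs for at most $2^n$ values of $k$. Finally,
(\ref{scale}) gives
\[
\frac1{p^{mn}}\sum_{x\in B_l}\ee\Big(\frac{f(x)}{p^m}\Big)
=p^{-\nu(l)}S_{g_{l,m}}(p).\qedhere
\]
\end{proof}

\section{Upper bounds for sums of $p^{-\nu(l)}$}

\begin{lem}\label{geo}
There is $c_0$, depending only on $\Delta_0(f)$, such that for all
primes $p$, all $m\in\ZZ$ and all $b\in\NN$,
$$
\sum_{\substack{l\in\{0,\frac12,1,\ldots,b\}^n\\ N(l)\geq m}}
p^{-\nu(l)}\leq c_0\,p^{-\sigma m}(2b+1)^{\kappa-1}.
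$$
\end{lem}

\begin{proof}
The face $F_0$ is the convex hull of its integral points, and it has
$(1/\sigma,\ldots,1/\sigma)$ in its relative interior. Hence there
are integral points $P_1,\ldots,P_s$ of $F_0$, spanning its affine
hull, such that
$$
(1,\ldots,1)=\sum_h\lambda_hP_h,\qquad\lambda_h>0,\qquad
\sum_h\lambda_h=\sigma.
$$
For $l$ as in the sum, the numbers $t_h=l\cdot P_h-m$ lie in
$\frac12\NN$, and
$$
\nu(l)=\sigma m+\sum_h\lambda_ht_h.
$$
We have $F_0=F(k)$ for some $k\neq0$, and $N(k)=\nu(k)/\sigma>0$, so
the affine hull of $F_0$ misses the origin. The $P_h$ therefore span
a linear subspace of dimension $n-\kappa+1$, and together with
$\kappa-1$ standard basis vectors they span $\RR^n$. So $l$ is
determined by the $t_h$ and $\kappa-1$ fixed coordinates, each of
which takes $2b+1$ values. The sum is thus at most
$$
(2b+1)^{\kappa-1}p^{-\sigma m}\prod_h\sum_{t\in\frac12\NN}
p^{-\lambda_ht},
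$$
and we can take $c_0=\prod_h(1-2^{-\lambda_h/2})^{-1}$.
\end{proof}

\section{Upper bounds for $S_g(p)$}\label{fin}

We use the following result.

\begin{theorem}[Deligne \cite{Del}, Th\'eor\`eme 8.4]\label{del}
Let $G\in\FF_q[x_1,\ldots,x_r]$ have degree $d$ prime to $q$, and
suppose that its homogeneous part of degree $d$ defines a smooth
hypersurface in $\PP^{r-1}$. Then, for every nontrivial additive
character $\psi$ of $\FF_q$,
$$
\Big|\sum_{x\in\FF_q^r}\psi(G(x))\Big|\leq(d-1)^rq^{r/2}.
$$
\end{theorem}

In the rest of this section, $g\in\ZZ[x_1,\ldots,x_n]$ is any form of
degree $d\geq2$, the zero form being allowed. Its critical locus
$$
Z=\{x\in\overline{\QQ}^n\mid\grad g(x)=0\}
$$
is a cone containing $0$. Let $r$ be its codimension. The first lemma
is a well known case of Katz's estimate \cite[Theorem 4]{Katz}. Its
deduction from Theorem \ref{del} by slicing is also known, see
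\cite[Section 3.5]{ClN}.

\begin{lem}\label{slice}
For big $p$ one has $|S_g(p)|\leq(d-1)^np^{-r/2}$.
\end{lem}

\begin{proof}
If $g=0$, then $r=0$ and the claim is clear. Otherwise $r\geq1$. A
general linear subspace $V$ of dimension $r$ meets $Z$ only in $0$,
and by Bertini's theorem $\PP(V)$ is transversal to the projective
hypersurface $g=0$ away from $\PP(Z)$. So $g|_V$ is a nonsingular
form of degree $d$. Rational points are dense in the Grassmannian, so
we can take $V$ defined over $\QQ$. For big $p$, we have $p\nmid d$,
and $V$ reduces to an $r$-dimensional subspace of $\FF_p^n$ on which
$g$ is still nonsingular. On each of its $p^{n-r}$ cosets, $g$ is a
polynomial with leading form $g|_V$. Apply Theorem \ref{del} to each
coset.
\end{proof}

The main step of the proof is to realize the exponent $r/2$ by a
point.

\begin{lem}\label{point}
For big $p$ there is $u\in\cO^n$ such that
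$$
\ord u\in\{0,\tfrac12,1\}^n,\qquad\nu(\ord u)\leq r/2,\qquad
D_jg(u)\in p\,\cO\ \text{ for all }j.
$$
\end{lem}

\begin{proof}
Let $Y$ be an irreducible component of $Z$ of dimension $n-r$, and
let $I$ be the set of those $j$ for which $x_j$ vanishes identically
on $Y$. Choose $z\in Y$ with $z_j\neq0$ for all $j\notin I$, and let
$H$ be the Hessian matrix of $g$ at $z$.

The Zariski tangent space of $Y$ at $z$ has dimension at least $n-r$,
and its vectors $v$ satisfy $Hv=0$ and $v_j=0$ for $j\in I$. So the
$n-|I|$ columns of $H$ with index outside $I$ have rank at most
$r-|I|$. As $H$ is symmetric, the same holds for the rows. That is,
the linear system
\begin{equation}\label{sys}
z_j\,(Hy)_j=0\qquad(j=1,\ldots,n)
\end{equation}
has rank at most $r-|I|$. Setting its free variables equal to $1$
gives a solution $y\in\overline{\QQ}^n$ with at most $r-|I|$ zero
coordinates.

Embed $\overline{\QQ}$ in $\overline{\QQ}_p$. For big $p$ the nonzero
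coordinates of $y$ and $z$ are units of $\cO$. Put
$$
u=z+\sqrt p\;y+p\,(1,\ldots,1).
$$
Then $\ord u_j=0$ for $j\notin I$. For $j\in I$ we have
$\ord u_j=\frac12$ if $y_j\neq0$, and $\ord u_j=1$ if $y_j=0$. Hence
$\nu(\ord u)\leq\frac12|I|+\frac12(r-|I|)=r/2$. Since $\grad g(z)=0$,
Taylor's formula gives $\grad g(u)\equiv\sqrt p\,Hy\pmod p$.
Therefore, by (\ref{sys}),
\[
D_jg(u)\equiv\sqrt p\;z_j(Hy)_j=0\pmod p.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The degree $d=N(1,\ldots,1)$ of $f$ depends only on $\Delta_0(f)$. If
$d=1$, then $S_f(p^m)=0$ for big $p$, so let $d\geq2$. Take $p$ so
big that Lemma \ref{val} and Proposition \ref{red} hold for $f$, and
that Lemmas \ref{slice} and \ref{point} hold for each of the finitely
many sums $g$ of terms of $f$.

Let $k\in\Lambda_m$, let $u$ be the point given by Lemma \ref{point}
for $g=g_{k,m}$, and put $l=k+\ord u$. The operators $D_j$ commute
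with rescaling of the variables, so (\ref{scale}) gives
$$
(D_jf)(p^ku)\equiv p^{m-1}D_jg(u)\equiv0\pmod{p^m}
$$
for all $j$. By Lemma \ref{val} this means that $N(l)\geq m$. By
Lemma \ref{slice}, and since $\nu(\ord u)\leq r/2$,
$$
p^{-\nu(k)}|S_g(p)|\leq(d-1)^np^{-\nu(l)}.
$$
The vector $l$ lies in $\{0,\frac12,\ldots,m+1\}^n$, and each $l$
comes from at most $3^n$ vectors $k$. Proposition \ref{red} and Lemma
\ref{geo} now yield
$$
|S_f(p^m)|\leq6^n(d-1)^n\,c_0\,p^{-\sigma m}(2m+3)^{\kappa-1}.
$$
The theorem follows with $c=6^n(d-1)^n5^{\kappa-1}c_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allp}]
It remains to treat each prime $p\leq M$ separately. If (\ref{loss})
holds for some $\delta$, then Lemma \ref{van}, the inequality
$\#T_k\leq p^{mn-\nu(k)}$ and Lemma \ref{geo} give
$$
|S_f(p^m)|\leq c_0\,p^{-\sigma(m-2\delta-1)}(2m+1)^{\kappa-1},
$$
which suffices.

Suppose that there is no such $\delta$. Then there are
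$k(t)\in\NN^n$ and $u(t)\in(\ZZ_p^\times)^n$, for $t=1,2,\ldots$,
such that
$$
p^{-N(k(t))}(D_jf)\big(p^{k(t)}u(t)\big)\longrightarrow0
\quad\text{in $\ZZ_p$, for all }j.
$$
After passing to a subsequence, we may assume that $u(t)$ tends to
some $u\in(\ZZ_p^\times)^n$, that each coordinate of $k(t)$ is
nondecreasing, and that for each $i\in\Supp(f)$ the sequence of
natural numbers $k(t)\cdot i-N(k(t))$ is either constant or strictly
increasing. Let $A$ be the set of $i$ for which it is constant. This
set is nonempty, since one of the sequences vanishes at $t=2$.

Put $k=k(2)-k(1)\in\NN^n$. For $i\in\Supp(f)$ we have
$k\cdot i\geq N(k(2))-N(k(1))$, with equality exactly when $i\in A$.
So $A=F(k)\cap\Supp(f)$. The terms with $i\notin A$ tend to zero in
the limit above, and we obtain $(D_jf_{F(k)})(p^{k(1)}u)=0$ for all
$j$. This contradicts (\ref{null}).
\end{proof}

\section{Comparison with the earlier approaches}\label{comp}

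The proof in \cite{Duke} starts from the Denef--Sperber formula,
which expresses $S_f(p^m)$ face by face through two lattice sums and
the average $E(p,f_\tau)$ of $\ee(f_\tau/p)$ over $(\FF_p^\times)^n$.
It then uses the invariants $\sigma(f_\tau)$ of the face polynomials
and four results, in which $r_\tau$ denotes the codimension of the
critical locus of $f_\tau$.
\begin{itemize}
\item[(a)] The bound $|E(p,f_\tau)|\leq c\,p^{-r_\tau/2}$. It comes
from Katz's theorem and a comparison of critical loci under
restriction to coordinate hyperplanes \cite[Corollary 6.1]{Duke}.
\item[(b)] The inequality $\sigma(f_\tau)\leq r_\tau/2$
\cite[Lemma 6.3]{Duke}. It comes from toric resolutions and the
results of \cite{IMRN} on the motivic oscillation index.
\item[(c)] The inequality
$\nu(k)\geq\sigma\cdot(N(k)+1)-\sigma(f_{F(k)})$ for $k\in\NN^n$
\cite[Theorem 4.1]{Duke}.
\item[(d)] An estimate for lattice sums in polyhedral cones, quoted
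from \cite[Lemma (3.3)]{DS}.
\end{itemize}
Castryck and Nguyen \cite[Section 2.5]{CN} found a direct proof of
(b). Inserting it into \cite{Duke} gives the simplest earlier proof
of Theorem \ref{main} that we know of. That proof still needs (a),
(c) and (d).

In the present proof the numbers $\sigma(f_\tau)$ do not occur. Lemma
\ref{point} replaces both (b) and (c): once the point $u$ is
available, the inequality $N(l)\geq m$ follows from Lemma \ref{val},
which the stationary phase step needs anyway. Since we sum over the
subgroups $B_k$, only complete sums appear, and the comparison in (a)
is not needed. Since we allow half-integral $l$, all faces and both
kinds of lattice sums merge into the single sum of Lemma \ref{geo},
which replaces (d). Deligne's theorem remains, as it does behind all
the earlier proofs.

The closest precursor of Lemma \ref{point} is the proof of (b) in
\cite{CN}. It also sorts critical points by their vanishing
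coordinates, it examines what amounts to the same block of the
Hessian, and the weights $0$, $\frac12$, $1$ are implicit in it.
There, nondegeneracy on auxiliary faces is used to show that the
strata of the critical locus are smooth complete intersections. Here
only the tangent space inequality is used, and it holds for every
$g$. Lemmas \ref{val} and \ref{geo} have real counterparts in
Gilula's proof \cite{Gil} of Varchenko's bounds for oscillatory
integrals.

\medskip
\textbf{Examples.}
\begin{itemize}
\item[(1)] The form $g=x_1x_2+x_3x_4$ is given in
\cite[Section 8]{Duke} as a case beyond the estimates of \cite{DS}.
Here $r=4$ and $z=0$, and (\ref{sys}) imposes no condition. So
$\ord u=(\frac12,\frac12,\frac12,\frac12)$, in agreement with
$S_g(p)=p^{-2}$.
\item[(2)] For $g=x_1(x_2^2-x_3^2)$ one has $r=2$, and one can take
$z=(0,1,1)$. The system (\ref{sys}) reads $y_1=0$, and
$\ord u=(1,0,0)$. The order $\frac12$ would not suffice for $u_1$,
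because $D_2g=2x_1x_2^2$.
\end{itemize}

\section{Analogues over other local fields}

The same argument gives Theorem 9.1 of \cite{Duke}. Let
$R\subset\CC$ be obtained from the ring of integers of a number field
by inverting a positive integer. Let $K$ be a nonarchimedean local
field, of any characteristic, which is an $R$-algebra. Denote its
valuation ring by $\cO_K$, a uniformizer by $\varpi$, and the size of
its residue field by $q$. Let $\psi_K$ be an additive character of
$K$ that is trivial on $\cO_K$ but not on $\varpi^{-1}\cO_K$, and
give $\cO_K^n$ Haar measure $1$.

\begin{theorem}
Let $f\in R[x_1,\ldots,x_n]$ be nonconstant, homogeneous and
nondegenerate. There are $M$, depending on $f$ and $R$, and $c$,
depending only on $\Delta_0(f)$, such that
$$
\Big|\int_{\cO_K^n}\psi_K(\xi f(x))\,dx\Big|
\leq c\,q^{-\sigma m}m^{\kappa-1}
$$
whenever $K$ has residue characteristic greater than $M$ and
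$\xi\in K$ has order $-m<0$.
\end{theorem}

\begin{proof}
For big residue characteristic, $R$ maps into $\cO_K$. In the proof
of Theorem \ref{main}, replace $\ZZ/p^m\ZZ$ by $\cO_K/\varpi^m\cO_K$,
the character $a\mapsto\ee(a/p^m)$ by $a\mapsto\psi_K(\xi a)$, and
$\cO$ by the valuation ring of $\overline K$. Replace $p$ by $\varpi$
in congruences and rescalings, and by $q$ in estimates. The relation
(\ref{null}) holds in $R[x]$, and Theorem \ref{del} applies to the
residue field of $K$.

Only the embedding in Lemma \ref{point} needs a comment. The nonzero
coordinates of $y$ and $z$ and their inverses are integral over
$R[1/b]$ for some integer $b>0$. If the residue characteristic does
not divide $b$, the homomorphism $R[1/b]\to\cO_K$ extends to the
algebra that they generate, with values in the valuation ring of
$\overline K$. Use this extension in place of the embedding.
\end{proof}

\end{document}
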